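\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\title{Sharp bounds on implosion for radially symmetric flows\\ of a compressible gas with constant viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study radially symmetric solutions of the barotropic Navier--Stokes system with constant viscosity and pressure $\rho^\gamma$, $1<\gamma\le2$. The domain contains the centre and the data are arbitrarily large. In three dimensions, the energy in the ball of radius $r$ is $O(r^{3-2\gamma\beta/(\gamma-1)})$, uniformly up to the blow-up time, for every $\beta>2(1+\sqrt{2/(\gamma-1)})^{-2}$. For $\gamma=7/5$, and for all but countably many $\gamma<5/3$, the known implosions show that this exponent is optimal. In two dimensions, we prove scale-invariant bounds with constants depending only on $\gamma$, including $\rho\le Cr^{-2/(\gamma+1)}$ near the centre. They exclude radial implosion in which inertia dominates viscosity. We also exclude self-similar radial blow-up in the plane.
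\end{abstract}

\section{Introduction}

Radially symmetric flows of a viscous barotropic gas with large data are well understood when a neighbourhood of the centre is removed, see \cite{FJN} and references therein. When the centre is included, global weak solutions exist \cite{H,JZ}, and the centre is the only place where a smooth solution can break down \cite{HM}. Breakdown has been excluded for several density-dependent viscosities \cite{VK,CZZ,HMe}, by estimates which are not available for constant viscosity.

For constant viscosity, breakdown does occur in dimension $d=3$. Merle, Rapha\"el, Rodnianski and Szeftel \cite{MRRS} constructed implosions in which the velocity and the sound speed grow like $r^{-\beta}$ towards the centre; see also \cite{BCG,SWWZ}. For $\gamma<5/3$, their exponents accumulate from below at
\[
\beta_d:=\frac{d-1}{(1+\sqrt\ell)^2},\qquad \ell:=\frac2{\gamma-1}.
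\]
These singularities are of type II: they exceed the scale-invariant size, so that viscosity becomes negligible.

Those works construct particular solutions, and they leave two questions about general ones. First, can a radial flow in space concentrate more strongly? Second, can such an implosion happen in the plane? The known profiles are too weak for this when $d=2$, and it is open whether smooth planar flows blow up at all \cite{MRRS,SWWZ}. We know of no earlier large-data estimate that makes the energy in a small ball decay like a power of its radius, uniformly in time.

For the Euler equations one can bound the Riemann invariants by functions of the radius, as Tsuge \cite{T} did outside a ball. The difficulty here is that physical viscosity does not preserve the corresponding invariant regions, compare \cite{CCS}.

In this paper, both questions are answered in the negative for radial flows with $1<\gamma\le2$, the first one at the level of exponents. The proof replaces the incoming Riemann invariant by a nonlocal quantity, obtained from two ordinary differential equations in the radius, which does obey a maximum principle. We also show that the plane admits no self-similar radial blow-up. We do not prove global regularity in the plane: a singularity of scale-invariant size which is not exactly self-similar remains conceivable.

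\section{Statement of the problem and main results}

Let $d\in\{2,3\}$ and $d':=d-1$. For a density $\rho(r,t)$ and a velocity $u(r,t)x/r$, with $r=|x|$, the Navier--Stokes system reads
\begin{equation}\label{ns}
D\rho=-\rho\tau,\qquad \rho Du=\sigma_r,\qquad
\tau:=u_r+\frac{d'u}r,\quad \sigma:=\tau-p,\quad p:=\rho^\gamma,
\end{equation}
where $D=\partial_t+u\partial_r$. The two viscosity coefficients enter only through the longitudinal viscosity, which is assumed positive. It and the constant in the pressure law are made equal to $1$ by a choice of units.

Unless otherwise stated, $1<\gamma\le2$. We set
\[
m:=\gamma-1,\qquad n:=\gamma+1,\qquad \alpha:=\frac mn,\qquad j:=\frac{2\gamma}m=\ell+2,
\]
so that
\[
\alpha(j-1)=1,\qquad \alpha j=1+\alpha=\frac{2\gamma}n,\qquad m-\alpha=\gamma\alpha,\qquad \alpha\le\frac13,\qquad j\ge4.
\]
System (\ref{ns}) is invariant under the scaling (see \cite{LX})
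\begin{equation}\label{scal}
(\rho,u)(r,t)\mapsto(R^{1-\alpha}\rho,R^\alpha u)(Rr,R^{1+\alpha}t).
\end{equation}
Note that $\beta_2<\alpha<\beta_3$. This is why the two dimensions behave differently.

By a \emph{solution} we mean a pair satisfying (\ref{ns}) such that $\rho>0$, $u(0,t)=0$, and $\rho,\rho_r,\rho_t,u,u_r,u_{rr},u_t$ are continuous on $[0,1]\times[0,T)$. The time $T$ may be a blow-up time. The local energy and dissipation are
\[
E(R,t):=\int_0^R\cE\,r^{d'}dr,\quad \cE:=\frac{\rho u^2}2+\frac pm,\qquad
I(R;t_1,t_2):=\int_{t_1}^{t_2}\!\!\int_0^R\tau^2r^{d'}dr\,dt.
\]
The latter controls the whole velocity gradient, because
\begin{equation}\label{grad}
\int_0^R\tau^2r^{d'}dr=\int_0^R\Big(u_r^2+\frac{d'u^2}{r^2}\Big)r^{d'}dr+d'R^{d-2}u^2(R,t).
\end{equation}

We assume that one of the following conditions holds:
\begin{itemize}
\item[(A)] $T<\infty$ and $\sup_{t<T}E(1,t)+I(1;0,T)<\infty$;
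\item[(B)] $T\le\infty$ and $u(1,t)=0$.
\end{itemize}
Condition (A) involves no boundary condition, and it covers finite energy solutions of the Cauchy problem. In case (A), the constants $C$ and $r_0$ below depend on the solution. In case (B), they depend only on $\gamma$, $\beta$ and $\max(\rho+|u|)|_{t=0}$, and not on $T$.

Our first result concerns spherical symmetry.

\begin{theorem}\label{th1}
Let $d=3$ and $\beta>\beta_3$. Then, for $0<r\le1/8$ and $0\le t<T$,
\begin{equation}\label{t1}
u(r,t)\ge-Cr^{-\beta},\qquad E(r,t)\le Cr^{3-j\beta}.
\end{equation}
\end{theorem}

\noindent{\bf Remarks:}

1. One always has $3-j\beta_3>1$. For $\gamma=7/5$ we get $\beta_3=(3-\sqrt5)/4$ and $3-j\beta_3\approx1.66$.

2. No self-similarity is assumed. The pointwise bound on $u$ is one-sided: it limits the speed of collapse, while outgoing motion is controlled through $E$.

\medskip
The threshold $\beta_3$ cannot be lowered.

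\begin{proposition}\label{pr1}
Let $d=3$. Let $\gamma=7/5$, or let $\gamma\in(1,5/3)$ lie outside the countable exceptional set of \cite{MRRS}. Then for every $\beta<\beta_3$ there is a solution satisfying (A) for which the energy bound in (\ref{t1}) fails.
\end{proposition}

In the plane, the estimates reach the scale-invariant level.

\begin{theorem}\label{th2}
Let $d=2$. There is a constant $C_*$, depending only on $\gamma$, with the following property. For each solution there is $r_0>0$ such that, for $0<r\le r_0$ and $0\le t<T$:

1. $u(r,t)\ge-C_*r^{-\alpha}$ and $\rho(r,t)\le C_*r^{\alpha-1}$;

2. $E(r,t)\le C_*r^{1-\alpha}$, and $I(r;t_1,t_2)\le C_*r^{1-\alpha}$ if $t_2-t_1\le r^{1+\alpha}$.
\end{theorem}

All these bounds are invariant under (\ref{scal}). In particular, the local Reynolds numbers $r\rho\sqrt{\gamma\rho^m}$ and $\int_{r/2}^r\rho|u|\,dr$ stay below a universal constant near the centre, however large the data are. In this sense no radial type II implosion exists in the plane. We make no claim about rates in terms of $T-t$.

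The simplest singularity compatible with Theorem \ref{th2} would be one invariant under (\ref{scal}). It does not exist either.

\begin{proposition}\label{pr2}
Let $d=2$, let $\gamma>1$ be arbitrary, and put $\vartheta:=n/(2\gamma)$. If a solution has the form
\[
\rho=(T-t)^{-1/\gamma}\varrho(y),\qquad u=(T-t)^{\vartheta-1}U(y),\qquad y=r(T-t)^{-\vartheta},
\]
then $\varrho$ is strictly increasing. Hence such a solution satisfies neither (A) nor (B).
\end{proposition}

For the heat-conducting system, backward self-similar solutions were excluded in \cite{GIL} under a smallness condition.

\section{Proof of the results}

Lemmas \ref{l1}--\ref{l5} hold in both dimensions. The first two provide an outer boundary condition, Lemmas \ref{l3} and \ref{l4} give the maximum principle, and Lemma \ref{l5} converts it into an energy bound. The purely algebraic Lemma \ref{l3} is proved in the Appendix.

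\subsection{A priori estimates and proof of Theorem \ref{th1}}

We start with the time integral of the stress along a particle path. This device goes back to Kazhikhov \cite{AKM}. We combine it with ordinary differential inequalities as in \cite[Lemmas 2, 3 and 5]{DZ}.

\begin{lemma}\label{l1}
Let $0<t_2-t_1\le1$, $E(1,t)\le N$ on $[t_1,t_2]$, and $I(1;t_1,t_2)\le N$. A particle which stays in $[1/4,3/4]$ during this time moves by at most $C_N(t_2-t_1)^{1/2}$, and along its path
\[
\Big|\int_{t_1}^{t_2}\sigma\,dt\Big|\le C_N,\qquad
C_N^{-1}\Big(\frac1{p(t_1)}+t_2-t_1\Big)\le\frac1{p(t_2)}\le C_N\Big(\frac1{p(t_1)}+1\Big).
\]
\end{lemma}
{\bf Proof:} The first assertion follows from (\ref{grad}). Take a smooth $\zeta$ equal to $1$ on $[0,3/4]$ and to $0$ near $1$. Along the path $r(t)$,
\[
\frac d{dt}\int_{r(t)}^1\rho u\zeta\,dr=-\sigma(r(t),t)+\int_{r(t)}^1\Big[(\rho u^2-\sigma)\zeta'-\frac{d'}r\rho u^2\zeta\Big]dr.
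\]
This bounds the integral of $\sigma$ over any subinterval. It remains to solve the linear equation $D(1/p)=\gamma\sigma/p+\gamma$. $\Box$

\begin{lemma}\label{l2}
After moving the initial time forward in case (A), there are a number $N$ and a particle path $\overline r(t)\in[1/4,1]$ such that
\[
(\rho+|u|)|_{t=0}\le N,\qquad E(1,t)+I(1;0,T)\le N,
\]
and, along this path,
\begin{equation}\label{outer}
|u|\le N,\qquad -\int_{t_1}^{t_2}\sigma\,dt\le N(1+t_2-t_1)\quad\text{for } t_1<t_2.
\end{equation}
In case (B), $N$ depends only on $\gamma$ and $\max(\rho+|u|)|_{t=0}$.
\end{lemma}
{\bf Proof:} In case (B), take $\overline r\equiv1$ and use the energy equality together with
\[
\frac d{dt}\int_0^1\rho ur^d\,dr=\sigma(1,t)+\int_0^1(\rho u^2+d\,p)r^{d'}dr.
\]

In case (A), choose the initial time so close to $T$ that the particles starting in $[3/8,5/8]$ stay in $[1/4,3/4]$. Lemma \ref{l1} allows this. For these particles it also bounds $\int\sigma\,dt$, $\rho$ and $1/\rho$. In the mass coordinate $y$, with $dy=\rho r^{d'}dr$, they fill a fixed interval, on which
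\[
u_t=(r^{d'}\sigma)_y-\frac{d'\sigma}{\rho r},\qquad \sigma=\rho r^{d'}u_y+\frac{d'u}r-p.
\]
This is a uniformly parabolic linear equation in divergence form, with bounded coefficients and free terms, and $u$ is bounded in $L^2(dy)$. The interior maximum estimate \cite[Ch.~III, \S8]{LSU} bounds $u$ up to time $T$ on the path starting at $1/2$. $\Box$

\medskip
Before the new initial time, $\rho$, $u/r$ and $\tau$ are bounded, so both theorems are trivial there.

We now construct the barrier. It suffices to treat $\beta_d<\beta\le d'/(j+1)$; this interval is nonempty since $\ell>1$. For $d=2$ we fix $\beta=1/(j+1)$. From here on, $c$ and $C$ depend only on $d,\gamma,\beta$. For parameters $K_1\ge K_0\ge4$, put
\[
K(r):=K_1r^{-\beta}\ \ (d=3),\qquad K(r):=K_1r^{-\beta}+K_0r^{-\alpha}\ \ (d=2),
\]
\[
k:=K/r,\qquad b:=-K'/k,\qquad \kappa:=K'+d'k=(d'-b)k.
\]
On $(0,1]$ we have
\begin{equation}\label{K}
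r^\alpha K\ge K_0,\qquad \beta\le b\le d'\alpha,\qquad \kappa'\le-\frac k{2r}.
\end{equation}
Set $w:=u+K$ and $S:=\sigma+\kappa$. Then
\begin{equation}\label{w}
\rho Dw=S_r-\kappa'+\rho uK',
\end{equation}
\begin{equation}\label{subs}
u=w-K,\qquad w_r=S+p-d'w/r,\qquad u_r=w_r-K',\qquad \tau=S+p-\kappa.
\end{equation}

With two more parameters $a,\lambda>0$, let
\[
L:=\lambda/r,\qquad \pi_1:=ar^{-1-\alpha},\qquad \pi_2:=4\pi_1,\qquad q(\Phi):=(n^2\Phi^2/\gamma)^{j/2},
\]
\[
A(w,\Phi):=-m\Phi w+H(w,\Phi),\qquad H(w,\Phi):=m(2\Phi-w)_+^2.
\]
Observe that $A=m(w-\Phi)(w-4\Phi)$ for $w\le2\Phi$. For $i=1,2$ we define
\begin{align*}
F_i&:=\alpha q(\Phi_i)+\pi_i+L(\Phi_{i-1}-\Phi_i),\qquad
G_i:=r\pi_i\big(2-e^{-8\Phi_i/(r\pi_i)}\big),\\
Q_i&:=\big(F_i+m\pi_i-mq(\Phi_i)\big)w+n\Phi_iq(\Phi_i)+k(G_i-4\Phi_i),\\
P_i&:=p+F_i+\rho A(w,\Phi_i),\qquad V_i:=A_w(w,\Phi_i)S+Q_i,
\end{align*}
where every quantity with index $i=0$ is zero. At each time, $\Phi_1$ and $\Phi_2$ will solve
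\begin{equation}\label{ode}
\partial_r\Phi_i=P_i,\qquad i=1,2,
\end{equation}
and we shall prove that $D\Phi_i\le V_i$ and $\Phi_2<w$.

The idea is as follows. The main part $p+\alpha q(\Phi)-m\rho\Phi w$ of $P_i$ has a positive zero exactly when $u-\ell\sqrt{\gamma\rho^m}\ge-K$. So solvability of (\ref{ode}) is an averaged bound on the incoming Riemann invariant. Pairing an $r$-equation with a $t$-relation resembles the pseudopotentials of \cite{WE}, with compatibility weakened to an inequality. Finally, $w-\Phi_2$ is a variant of the effective velocity \cite{Ha}: the pressure gradient drops out of its equation.

When $i$ is fixed we omit it. We then mark the index $i-1$ by a minus sign and write $\psi:=\Phi_{i-1}$. Subscripts on $A,H,F,G,Q,P,V$ denote partial derivatives, with $r,\rho,w,S,\Phi,\psi$ regarded as independent. Define
\begin{equation}\label{D}
\begin{split}
\cD:={}&V_ww_r+V_\Phi P+LwP_-+Q_r-P_\Phi V-LV_--u_rP\\
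&+(\gamma p+\rho A)\tau-uF_r-A_w(\rho uK'-\kappa'),
\end{split}
\end{equation}
where $u,w_r,u_r,\tau$ stand for the expressions (\ref{subs}). The second derivatives of $H$ are taken to be zero when $w=2\Phi$. For $i=2$ and $w=\Phi$, define also
\begin{equation}\label{T}
\begin{split}
\cT:={}&\Big(\alpha q'+\frac{d'}r\Big)(p+F)+L(F_--F+\rho A_-)+F_r-\frac{d'\Phi}{r^2}-\kappa'\\
&+\rho\Big[bk(K-\Phi)+3m\Phi\Big(F+\frac{d'\Phi}r\Big)-Q\Big].
\end{split}
\end{equation}

\begin{lemma}\label{l3}
There are $a$, $\lambda>\alpha q(2)+4a+2$ and $K_0$, depending only on $d,\gamma,\beta$, with the following properties. Under (\ref{K}), for all $\rho>0$, $S\in\mathbb R$ and $0\le\Phi_1\le\Phi_2\le w$:

1. $\cD_1\ge0$ and $\cD_2\ge0$;

2. $\cT>0$ if $\Phi_2=w>0$.
\end{lemma}

We fix these constants. Only $K_1$ will depend on $N$.

\begin{lemma}\label{l4}
If $K_1$ is large enough, then $u>-K$ for $0<r\le1/4$ and $t<T$. Moreover, for every nonnegative $\theta\in C^1(0,1/4]$,
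\begin{equation}\label{press}
\int_0^{1/4}p\theta\,dr\le(w\theta)|_{r=1/4}+\int_0^{1/4}\big[m\rho w^2\theta+w(L\theta+|\theta'|)\big]dr.
\end{equation}
\end{lemma}
{\bf Proof:} Fix $T'<T$. Let $\underline r(t)$ be a particle path so close to the centre that $w>0$ for $r\le\underline r(t)$, $t\le T'$. For each $t\le T'$, solve (\ref{ode}) outwards from $\Phi_1=\Phi_2=0$ at $r=\underline r(t)$. We have $P_1>0$ when $\Phi_1=0$, and $P_2>P_1$ when $\Phi_2=\Phi_1\ge0$. Hence $0<\Phi_1<\Phi_2$ for $r>\underline r$. We claim that the solution reaches $\overline r(t)$ and that $W:=w-\Phi_2>0$.

1. \emph{The initial time.} Take $K_1$ so large that $w\ge4r^{-\alpha}$ and $mw\ge\rho^m$ at $t=0$. Suppose that one of the inequalities $\Phi_i<ir^{-\alpha}$ becomes an equality at some first radius. There $w\ge2\Phi_i$ and $\Phi_i\ge1$, so $p+\rho A\le0$. Thus
\[
P_i\le(\alpha q(2)+4a-\lambda)r^{-1-\alpha}<(ir^{-\alpha})',
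\]
which is impossible. So the claim holds at $t=0$.

If the claim fails, continuous dependence gives a first time $t_*\in(0,T']$ at which $W$ vanishes somewhere. For $t\le t_*$ the solution exists on $[\underline r,\overline r]$ and $W\ge0$.

2. \emph{The time derivative.} The right-hand side of (\ref{ode}) is $C^1$ in $(r,t,\Phi_1,\Phi_2)$. Hence $\Phi_i$ and $\partial_r\Phi_i$ are $C^1$, and $Z_i:=D\Phi_i-V_i$ is Lipschitz in $r$. We have
\begin{align*}
\partial_r(D\Phi)&=u_rP-(\gamma p+\rho A)\tau+P_\Phi D\Phi+LD\psi+uF_r+A_w\rho Dw,\\
\tfrac d{dr}V&=A_wS_r+V_ww_r+V_\Phi P+LwP_-+Q_r.
\end{align*}
The second formula holds almost everywhere, since $\partial_r(w-2\Phi)=0$ almost everywhere on $\{w=2\Phi\}$. By (\ref{w}), the terms with $S_r$ cancel in the difference, and
\[
\partial_rZ_i=(P_i)_\Phi Z_i+LZ_{i-1}-\cD_i.
\]
On $r=\underline r(t)$ we have $D\Phi_i=0$ and $V_i=\gamma\pi_iw+kG_i>0$. Claim 1 of Lemma \ref{l3} now gives first $Z_1\le0$ and then $Z_2\le0$, for $t\le t_*$. From now on $\Phi=\Phi_2$.

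3. \emph{The outer path.} Choose a constant $\Phi_*\ge4$ such that $\alpha q(\Phi_*)\ge2\pi_2$ and $\Phi_*\ge2r\pi_2$ on $[1/4,1]$. Suppose that $\Phi_*\le\Phi\le2e^N\Phi_*$ at $r=\overline r(t)$. If $K_1$ is large, then $w>4e^N\Phi_*$ on this path, and
\[
Q\le-\tfrac12\gamma\alpha qw+n\Phi q-3k\Phi\le-N\Phi.
\]
As $\kappa>0$ and $Z_2\le0$, it follows that $D\log\Phi\le-m\sigma-N$. By (\ref{outer}), $\log\Phi$ gains at most $N$ on any time interval spent in this range. Initially $\Phi<\Phi_*$. Therefore $\Phi\le e^N\Phi_*<w$ on the outer path.

4. \emph{Interior contact.} So $W(\cdot,t_*)$ vanishes at an interior point. There $W_r=0$, $W_{rr}\ge0$ and $DW\le0$. By (\ref{subs}) and (\ref{ode}),
\[
S=W_r+F+\rho A+d'w/r.
\]
Near this point $A=mW(w-4\Phi)$, so both $\rho A$ and its $r$-derivative vanish at it. Hence $w_r=P=p+F$, $A_w=-3m\Phi$, $S=F+d'\Phi/r$, and
\[
S_r\ge\Big(\alpha q'+\frac{d'}r\Big)(p+F)+L(P_1-P_2)+F_r-\frac{d'\Phi}{r^2}.
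\]
The pressure cancels in $P_1-P_2=F_1-F_2+\rho A(w,\Phi_1)$; this is the reason for using two equations. From (\ref{w}) and $Z_2\le0$ we obtain $\rho DW\ge\cT>0$, a contradiction.

The claim is proved. In particular, $0\le\Phi<w$ and $\partial_r\Phi\ge p-Lw-m\rho w^2$. Multiply the last inequality by $\theta$, integrate by parts over $(\underline r,1/4)$, and let $\underline r\to0$. This gives (\ref{press}). $\Box$

\medskip
Inequality (\ref{press}) says that large internal energy must be accompanied by large kinetic energy. Since $u>-K$, such kinetic energy can only travel outwards. This yields the next estimate.

\begin{lemma}\label{l5}
Let $e(R):=R^dK(R)^j$. If $K_1$ is large enough, then for $0<R\le1/8$
\[
E(R,t)\le Ce(R),\qquad I(R;t_1,t_2)\le Ce(R)\big(1+k(R)(t_2-t_1)\big).
\]
\end{lemma}
{\bf Proof:} Write $\langle f\rangle:=\int_0^{1/4}fr^{d'}dr$ and $\bar u(t):=u(1/4,t)$. Put $s:=d-j\beta/2$ and
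\[
h(r):=\Big(1+\frac rR\Big)^{-s}-\Big(1+\frac1{4R}\Big)^{-s},\qquad g:=-h',\qquad Y(t):=\langle h\cE\rangle.
\]
Then $h\ge c$ on $[0,R]$ and $g(1/4)\le CR^s$. The local energy balance gives
\begin{equation}\label{en}
Y'+\langle h\tau^2-gu\tau\rangle=-\langle gu(\cE+p)\rangle.
\end{equation}

1. \emph{The viscous term.} With $\omega=u/r$, we have $\tau=d\,\omega+r\omega_r$. Integration by parts and the inequality $(gr^{d+1})'\ge(d-s)gr^d$ yield
\[
\langle h\tau^2\rangle=\langle hr^2\omega_r^2\rangle+d\langle gu^2/r\rangle,\qquad
\langle gu\tau\rangle\le\frac{d+s}2\langle gu^2/r\rangle+CR^s\bar u^2.
\]
Since $s<d$,
\begin{equation}\label{visc}
\langle h\tau^2-gu\tau\rangle\ge c\langle h\tau^2+gu^2/r\rangle-CR^s\bar u^2.
\end{equation}

2. \emph{The flux.} As $u\ge-K$,
\[
K\cE-u(\cE+p)\le\tfrac12\rho(Ku^2-u^3)-Kp+jKp.
\]
We estimate the contribution of $jKp$ by (\ref{press}) with $\theta=gKr^{d'}$, for which $|\theta'|\le C\theta/r$. This gives
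\[
\langle g(K\cE-u(\cE+p))\rangle\le
\Big\langle g\Big[\frac\rho2(Ku^2-u^3)+CK\rho w^2-Kp+\frac{CKw}r\Big]\Big\rangle+CR^s\big(\bar u^2+K(\tfrac14)^2\big).
\]
For $u\ge-K$ and any $\varepsilon>0$,
\[
\tfrac12(Ku^2-u^3)+CKw^2\le CK^3,\qquad CK^3\rho-Kp\le CK^{j+1},
\]
\[
CKw/r\le\varepsilon u^2/r+C_\varepsilon K^{j+1}.
\]
The last inequality uses $rK^{j-1}\ge1$.

The exponent $b$ is at most $\max(\alpha,\beta)<d/(j+1)$ and at least $\beta$. Splitting the integral at $r=R$, we get
\[
\langle gK^{j+1}\rangle+R^sK(\tfrac14)^2\le Ck(R)e(R).
\]
Thus (\ref{en}) and (\ref{visc}) imply
\begin{equation}\label{Y}
Y'+\langle gK\cE\rangle+c\langle h\tau^2\rangle\le Ck(R)e(R)+CR^s\bar u^2.
\end{equation}

3. \emph{Absorption.} We have $e(R)\ge K_1^jR^s$, $Y(0)\le C_NR^s$ and, by (\ref{grad}), $\int_0^T\bar u^2dt\le CN$. So for large $K_1$,
\[
Y(0)+CR^s\int_0^T\bar u^2dt\le e(R),
\]
and also $E(r,t)\le N\le e(r)$ for $1/8\le r\le1/4$.

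Fix $T'<T$. The number $M:=\sup\{E(r,t)/e(r):r\le1/4,\ t\le T'\}$ is finite. Let $\Gamma\ge1$. For $r\le\Gamma R$ we have $gK\ge c_\Gamma k(R)h$. For $r\ge R$ we have $e(r)\le(r/R)^{d-j\beta}e(R)$. Summing over dyadic shells, we see that the region $r>\Gamma R$ contributes at most $C\Gamma^{-j\beta/2}Me(R)$ to $Y$. Hence
\[
\langle gK\cE\rangle\ge c_\Gamma k(R)\big(Y-C\Gamma^{-j\beta/2}Me(R)\big),
\]
and (\ref{Y}) gives $Y\le(C_\Gamma+C\Gamma^{-j\beta/2}M)e(R)$ on $[0,T']$.

Since $E(R,t)\le CY(t)$, a large $\Gamma$ yields $M\le C$ and $Y\le Ce(R)$, independently of $T'$. Integrating (\ref{Y}) gives the bound for $I$. $\Box$

\medskip
For $d=3$ we have $K=K_1r^{-\beta}$, so Lemmas \ref{l4} and \ref{l5} prove Theorem \ref{th1}. $\Box$

\subsection{Proof of Proposition \ref{pr1}}

For $\gamma=7/5$, Theorem 1.3 of \cite{BCG} provides exponents $\beta'<\beta_3$ arbitrarily close to $\beta_3$, and smooth radial finite energy solutions on $\mathbb R^3\times[0,T)$, with the following property. Put $R_t:=(T-t)^{1/(1+\beta')}$. Then, for each $y\ge1$, the quantity $R_t^{\ell\beta'}\rho(R_ty,t)$ has a positive limit as $t\to T$. These solutions satisfy (A) by the energy inequality. As $\gamma\ell=j$, Fatou's lemma gives
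\[
\liminf_{t\to T}R_t^{j\beta'-3}E(2R_t,t)>0.
\]
This contradicts (\ref{t1}) once $\beta'>\beta$.

For the other values of $\gamma$, Theorem 1.1 of \cite{MRRS} and comment 7 following it provide such exponents and solutions, with $\rho(r,t)\to\rho_*r^{-\ell\beta'}+O(1)$ as $t\to T$, where $\rho_*>0$. Fatou's lemma applies in the same way. $\Box$

\subsection{Proof of Theorem \ref{th2}}

Here $\beta<\alpha$, so $K\le2K_0r^{-\alpha}$ for all sufficiently small $r$. Since $2-j\alpha=1-\alpha$ and $K_0$ depends only on $\gamma$, Lemmas \ref{l4} and \ref{l5} give Claim 2 and the bound on $u$.

To bound the density at a point $(r,t)$ with $r$ small, apply (\ref{scal}) with $R=2r$. The point becomes $(1/2,t_2)$. The rescaled solution has $p\le1$ initially. By Claim 2, it satisfies the hypotheses of Lemma \ref{l1} with $N$ depending only on $\gamma$. So there is $\delta=\delta(\gamma)\in(0,1]$ such that the particle through this point stays in $[1/4,3/4]$ on $[t_1,t_2]$, where $t_1:=\max(0,t_2-\delta)$. Then
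\[
1/p(t_2)\ge c\,\big(1/p(t_1)+t_2-t_1\big)\ge c\delta.
\]
Scaling back, we get $\rho\le C_*r^{\alpha-1}$. $\Box$

\subsection{Proof of Proposition \ref{pr2}}

With $v:=\vartheta y+U$, system (\ref{ns}) becomes
\[
v\varrho'+\varrho\Big(\frac1\gamma+U'+\frac Uy\Big)=0,\qquad
\varrho\big((1-\vartheta)U+vU'\big)=\Big(U'+\frac Uy-\varrho^\gamma\Big)'.
\]
The first equation means that $(y\varrho v)'=y\varrho$, so $v>0$ for $y>0$. Put
\[
B:=v\varrho'/\varrho=-1/\gamma-U'-U/y.
\]
Then $B(0)=0$, and the second equation takes the form
\[
B'+\Big(\frac{\gamma\varrho^\gamma}v-\varrho v\Big)B=\varrho y\Big[\Big(\frac Uy+\frac1\gamma\Big)^2+\frac m{2\gamma^2}\Big]>0.
\]
For small $y$ the coefficient of $B$ is positive, so $B'>0$ wherever $B\le0$. A negative value of $B$ there would therefore contradict $B(0)=0$. Thus $B\ge0$ near $0$, and the equation gives $B>0$ for all $y>0$.

So $\varrho'>0$. It follows that $\rho\ge\varrho(0)(T-t)^{-1/\gamma}$ everywhere, and $E(1,t)\to\infty$. $\Box$

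\section*{Appendix}

Here we prove Lemma \ref{l3}. Let $\chi=1$ if $w<2\Phi$, and $\chi=0$ otherwise.

\medskip
1. \emph{Preliminaries.} Both $\cD$ and $\cT$ are homogeneous under the scaling that multiplies $r$ by $R$, the variables $w,\Phi,\psi,K$ by $R^{-\alpha}$, and $p,S$ by $R^{-1-\alpha}$. This scaling preserves (\ref{K}) and $x:=r^\alpha\Phi$. So we may normalize either $r=1$ or, if $\Phi>0$, $q=1$. In the latter case $\Phi=\sqrt\gamma/n$, and large $x$ means large $r$.

For every $\varepsilon>0$ there is $y_\varepsilon$ such that
\begin{equation}\label{el}
(p+\rho)y\le\varepsilon(p^2+\rho y^2)\qquad\text{for } y\ge y_\varepsilon.
\end{equation}
Indeed, either $y\le\varepsilon p$, or $p\le\rho(y/\varepsilon)^{m/\gamma}$.

\medskip
2. \emph{Expansion of $\cD$.} First drop $H$ for both indices. The coefficient of $S$ in (\ref{D}) is then
\[
Q_w-\gamma P+m\Phi P_\Phi+mL\psi+\gamma p+\rho A=0.
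\]
So we may put $S=-p$ and collect the terms in $p$ and $\rho$, using $F-\Phi F_\Phi-L\psi=\pi-q$. Then we restore $H$. With $Q^0:=q(n\Phi-\gamma\alpha w)$, the result is
\begin{equation}\label{exp}
\cD=\cD^0+pX_1+m\rho X_2+wX_3+kX_4+X_5+\chi X_6,
\end{equation}
where
\begin{align*}
\cD^0={}&mp^2+p\big((nj+2)q-\gamma\alpha q'w\big)+m\rho qw(\gamma w-nj\Phi)+mq^2\\
&+\chi\Big\{2mS(S+p)-S\big[4m(p+\alpha q)+\alpha q'H_w\big]\\
&\qquad+\rho S(A_{w\Phi}A-A_wA_\Phi)+\rho(Q^0_\Phi H-Q^0H_\Phi)\Big\},\\
X_1={}&m\pi+(i-2)Lw+d'w/r+k\big(G_\Phi-4-b-\gamma(d'-b)\big),\\
X_2={}&(\gamma\pi-d'\Phi/r)w^2+kw(G-\Phi G_\Phi)+\kappa\Phi w+bkK\Phi,\\
X_3={}&mL\big[\pi-\pi_-+q'(\Phi-\psi)-q+q_-\big]-m(1+\alpha)\pi q'+\frac mr\big(d'q-(d+\alpha)\pi\big),\\
X_4={}&4(q-\pi)+G_\Phi F-GF_\Phi-LG_-+k^{-1}\big[(KF+kG-4k\Phi)_r-m\Phi\kappa'\big],\\
X_5={}&n(j+1)\pi q+nL\big[\Phi q-\psi q_--(j+1)(\Phi-\psi)q\big],\\
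X_6={}&S\big[L(H_w-(H_w)_-)-2md'w/r-4m(F-\alpha q)\big]-H_w(\rho uK'-\kappa')\\
&+\rho\big[(Q-Q^0)_\Phi H-(Q-Q^0)H_\Phi+LwH_-+d'uH/r\big].
\end{align*}
In these formulas $q$ and $q'$ are evaluated at $\Phi$, and the $r$-derivative in $X_4$ is taken at fixed $\Phi,\psi$.

\medskip
3. \emph{The principal part.} Normalize $q=1$ and put $z:=w/\Phi\ge1$. We claim that $\cD^0\ge0$, and that outside any neighbourhood $\mathcal U$ of the point $(\rho,z)=(1,2/\alpha)$,
\begin{equation}\label{coer}
\cD^0\ge c_{\mathcal U}(1+p^2+\rho w^2+\chi S^2).
\end{equation}

Put $J:=j/2=\gamma/m\ge2$. For $z\ge2$, we have $\cD^0/m=\Delta$, where
\begin{align*}
\Delta&:=(p-1)^2+J^2(2-\alpha z)(2p-\alpha z\rho)\\
&=\big[(p-1)^2-J^2\rho(1-\rho^m)^2\big]+J^2\rho(\alpha z-1-\rho^m)^2.
\end{align*}
For $\rho=e^{2y}$, the square bracket equals
\[
4\gamma^2p\Big(\frac{\sinh^2\gamma y}{\gamma^2}-\frac{\sinh^2my}{m^2}\Big),
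\]
which is positive unless $\rho=1$. For $\rho=0$ it equals $1$. So $\Delta$ vanishes only at $(1,2/\alpha)$. Also $\Delta\ge1+p^2+c\rho z^2-C(p+\rho)z$. By (\ref{el}), this gives (\ref{coer}) outside a compact set, and compactness does the rest.

For $1\le z<2$, put $v:=2-z$. Then $H=m\Phi^2v^2$, $H_w=-2m\Phi v$, $H_\Phi=4m\Phi v$, and $A_{w\Phi}A-A_wA_\Phi=\gamma\alpha^2(5v^2-4v+8)$. Therefore
\[
\frac{\cD^0}m=\Delta+2\Big(S-\frac\Theta2\Big)^2-\frac{\Theta^2}2+\frac\gamma n\rho\Big[v^2+\Big(1-\frac{\gamma\alpha z}n\Big)(jv^2-4v)\Big],
\]
where
\[
\Theta:=p-\eta\rho-(v-\alpha z),\qquad \eta:=\frac{\gamma\alpha}{2n}(5v^2-4v+8).
\]
We now use $\gamma\le2$, which gives $\gamma/n\le2/3$ and $0\le\eta\le1$. The following estimates hold.
\begin{itemize}
\item The last square bracket is at least $5v^2-4v\ge-4/5$.
\item We have $(p-\eta\rho)^2\le p^2+p$, $-2/3\le v-\alpha z\le v$ and $|v-\alpha z|\le2/n$. Hence $\Theta^2\le p^2+\frac73p+2v\rho+4/n^2$.
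\item We have $2-\alpha z\ge4/3$ and $J\alpha z(2-\alpha z)=z+\frac12\alpha z(v-\alpha z)\le2-v/2$.
\end{itemize}
Combining them and using $J\ge2$, we obtain
\begin{align*}
\frac{\cD^0}m-2\Big(S-\frac\Theta2\Big)^2
&\ge\frac{p^2}2+1-\frac2{n^2}+\Big(\frac83J^2-\frac{19}6\Big)p-\Big(2J+\frac8{15}\Big)\rho\\
&\ge\frac{p^2}2+1-\frac2{n^2}+\frac{15}8J^2p-\frac73J\rho.
\end{align*}
Since $\gamma J\ge4$ and $(14/45)^{1/m-1}\le e^{1-1/m}\le m$,
\[
\max_{\rho\ge0}\Big(\frac73J\rho-\frac{15}8J^2p\Big)=\frac73\Big(\frac{56}{45\gamma J}\Big)^{1/m}\le\frac73\Big(\frac{14}{45}\Big)^{1/m}\le\frac34m.
\]
By concavity in $m\in[0,1]$, we have $1-2/n^2\ge\frac12+\frac5{18}m\ge\frac34m+\frac1{36}$. Hence
\[
\cD^0/m\ge2(S-\Theta/2)^2+p^2/2+1/36,
\]
which proves (\ref{coer}) for $z<2$.

\medskip
4. \emph{Choice of $a$ and $\lambda$.} Fix $a$ so that
\begin{equation}\label{a}
\gamma(a+q(x))\ge d'x+1\qquad\text{for all } x\ge0.
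\end{equation}
We have $0\le G_\Phi\le8$, $G\le2r\pi$, $G-\Phi G_\Phi\ge r\pi$ and $G_-\le r\pi/2$. The functions $k$ and $KL$ are decreasing, and $\psi\le\Phi$. Consequently
\begin{equation}\label{X4}
X_4\ge(4-b\alpha)q+(\lambda/2-C)\pi-2\alpha r\pi q',
\end{equation}
with $C$ independent of $\lambda$. By convexity of $q$,
\[
rX_3\ge m\big(\tfrac34\lambda\pi+q-4\pi-2r\pi q'\big).
\]
Young's inequality and the identity $(r\pi_1)^j=a^{j-1}\pi_1$ give $2r\pi q'\le q/2+C\pi$. So we can fix $\lambda>\alpha q(2)+4a+2$ such that
\begin{equation}\label{X34}
X_3\ge0,\qquad X_4\ge q+\pi.
\end{equation}

For the other terms, use $b+\gamma(d'-b)\le4$, $H_w\le0$, $\kappa'<0$ and $uK'\ge-bkw$. We get
\begin{equation}\label{rest}
\begin{aligned}
X_1&\ge-Lw+k(G_\Phi-8),& X_2&\ge(\gamma\pi-d'\Phi/r)w^2+\beta kK\Phi,\\
X_5&\ge-C\Phi q/r,& X_6&\ge-C(\pi+\Phi/r)\big(|S|+\rho\Phi(\Phi+K)\big),
\end{aligned}
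\end{equation}
the last one for $\chi=1$.

\medskip
5. \emph{Claim 1 for large $x$.} Normalize $q=1$. Then $r$ is large and $r\pi=o(1)$ as $r\to\infty$.

First let $(\rho,z)$ be close to $(1,2/\alpha)$, so that $\chi=0$. Put $s:=\psi/\Phi\in[0,1]$. From (\ref{exp}) and (\ref{X4}),
\[
r(\cD-\cD^0)\ge\Pi-o(1)(1+K),
\]
where
\begin{align*}
\Pi:={}&p\big[(i-2)\lambda w+d'w-K(4+b+\gamma(d'-b))\big]+K(4-b\alpha)\\
&+m\rho\Phi\big[-d'w^2+(d'-b)Kw+bK^2\big]+md'w\\
&+\lambda mw\big[j(1-s)-1+s^j\big]+\lambda n\Phi\big[1-s^{j+1}-(j+1)(1-s)\big].
\end{align*}
At $(\rho,z)=(1,2/\alpha)$ we have $w=\ell\sqrt\gamma$, $mw=2n\Phi$ and $m\Phi w=1+\alpha$. With $u=w-K$, this gives
\[
\Pi=\lambda\sqrt\gamma\,\big[\varphi(s)+(i-2)\ell\big]+\alpha\sqrt\gamma\,\Big[bu^2+\big(d'-b(1+\ell)\big)\sqrt\gamma\,u+b\ell\gamma\Big],
\]
where $\varphi(s):=j-2-(j-1)s+2s^j-s^{j+1}$.

The first bracket vanishes for $i=1$, since then $s=0$. It is nonnegative for $i=2$, since $\varphi(1)=\varphi'(1)=0$ and $\varphi''\ge0$ on $[0,1]$.

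The second bracket is at least $c(1+u^2)$, because
\[
0\le d'-b(1+\ell)<2b\sqrt\ell
\]
uniformly for $\beta\le b\le d'\alpha$. The strict inequality is exactly the condition $b>\beta_d$.

So $\Pi\ge c(1+K^2)$ at this point. Now $\Pi$ is quadratic in $K$, and its coefficients are continuous in $(\rho,z)$, uniformly in $s$ and $b$. Hence the bound persists, with a smaller $c$, in a neighbourhood $\mathcal U$. Thus $\cD\ge0$ in $\mathcal U$ for large $r$.

Outside $\mathcal U$, we combine (\ref{coer}), (\ref{X34}) and (\ref{rest}):
\[
\cD\ge c(1+p^2+\rho w^2+\chi S^2+\rho rk^2)+k-\frac Cr(1+pw+\rho w^2+\chi|S|)-Ck(p+\rho).
\]
By (\ref{el}), the term with $C/r$ is absorbed for large $r$. If $C(p+\rho)\le1$, the last term is absorbed by $k$. Otherwise $\rho\ge c$, and then
\[
Ck(p+\rho)\le\varepsilon p^2+C_\varepsilon\rho k^2,
\]
which is absorbed for small $\varepsilon$ and large $r$. So there is $x_*$, independent of $K_0$, such that $\cD\ge0$ for $x\ge x_*$.

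\medskip
6. \emph{Claim 1 for $x\le x_*$.} Normalize $r=1$, so that $\Phi\le x_*$ and $k=K\ge K_0$. We have
\[
\cD^0\ge c(p^2+\chi S^2)+m\gamma\rho qw^2-C(p+pw+\rho w).
\]
For $\chi=0$ this is read off from the formula for $\cD^0$. For $\chi=1$ it follows from (\ref{coer}) by homogeneity, since $w$ is then bounded. Also $G_\Phi-8\ge-C\Phi$. With (\ref{a}), (\ref{X34}) and (\ref{rest}), we obtain
\[
\cD\ge c(p^2+\chi S^2+\rho w^2+\rho\Phi K^2+K)-C\big(1+p+\chi|S|+(p+\rho)(w+\Phi K)\big).
\]
Apply (\ref{el}) with $y=K$, and with $y=w$ if $w$ is large. The remaining terms are handled by Young's inequality. For large $K_0$ this leaves $\cD\ge cK-C>0$.

\medskip
7. \emph{Claim 2.} Let $x$ be large and $q=1$. Then
\[
F=\alpha+O(1/r),\qquad Q=(n-\gamma\alpha)\Phi+O(1/r)+k(G-4\Phi),\qquad (4-b)\Phi\ge G.
\]
Since $\alpha q'=(1+\alpha)/\Phi$ and $n\Phi^2=(1+\alpha)/2$, formula (\ref{T}) gives
\[
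\cT\ge\frac{1+\alpha}\Phi\Big(p+\alpha-\frac\rho2\Big)-\frac Cr(1+\rho).
\]
We have $\rho\le(p+m)/\gamma$ and $m/(2\gamma)<\alpha$, so $p+\alpha-\rho/2\ge c(1+\rho)$. Thus $\cT>0$ for $x$ beyond a threshold independent of $K_0$.

Below that threshold, normalize $r=1$. The coefficient of $p$ in (\ref{T}) is positive, so by (\ref{K})
\[
\cT\ge K/2-C+\rho(\beta K^2-CK).
\]
This is positive for large $K_0$. $\Box$

\end{document}
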